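\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\new}{\operatorname{new}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\swap}{\operatorname{swap}}
\newcommand{\twist}{\operatorname{twist}}
\newcommand{\test}{\operatorname{test}}
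\newcommand{\choice}{\operatorname{choice}}
\newcommand{\vs}{\mathsf{s}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\vR}{\mathsf{R}}

\begin{document}

\title[Undecidability of the $K(\pi,1)$ problem]{The $K(\pi,1)$ problem for
line arrangements in a triangle is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite arrangement of
rational lines in an open triangle is $K(\pi,1)$. Hence the $K(\pi,1)$
problem for real hyperplane arrangements in open convex cones is
undecidable in every dimension at least three. To a word in a finitely
presented group we attach an arrangement with only double and triple
points in the triangle. If the word is trivial, the complexified
complement contains a sphere detected by an explicit rank one local
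system. Otherwise the complement is aspherical. The last step in the proof
of asphericity uses the recent solution of Whitehead's conjecture.
\end{abstract}

\subjclass[2020]{Primary 52C35, Secondary 20F10, 55P20}
\keywords{Hyperplane arrangements, $K(\pi,1)$ space, word problem,
twisted Hurewicz map}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\A$ be an arrangement of real hyperplanes and let
$\Omega\subset\R^\ell$ be a non-empty open convex set. We say that
$\A$ is \emph{$K(\pi,1)$ in $\Omega$} if
\[
M(\A,\Omega)=(\Omega+\sqrt{-1}\cdot\R^\ell)\setminus\bigcup_{H\in\A}H_\C
\]
is aspherical. For $\Omega=\R^\ell$ this is the classical notion, and
the basic examples are the simplicial and the supersolvable
arrangements \cite{del, ter}. Other convex sets enter through the Tits
cones of infinite Coxeter groups, and it is for arrangements in open
convex cones that the problem is set up in \cite{par}. The Coxeter case
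was recently solved in \cite{oai-artin}.

For a general arrangement there are only partial tests. Falk's weight
test \cite{fal} is a sufficient condition for line arrangements.
Necessary conditions come from simple triangles \cite{fr1}, from locally
consistent systems of half-spaces \cite{yos-sph}, and from restrictions
\cite{muc}. In \cite{yos-sph}, Yoshinaga draws attention to the lack of
any effective method for deciding the $K(\pi,1)$ property, even for
lines in the plane.

We show that for arrangements in convex sets no such method exists.
\emph{It is undecidable whether a finite arrangement of rational lines
is $K(\pi,1)$ in a given rational triangle}, even if it has only double
and triple points there. Moreover, no kind of finite certificate can
account for all the $K(\pi,1)$ cases. Our construction makes essential
use of the boundary of the triangle, and we do not settle the special
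case $\Omega=\R^\ell$.

For arbitrary finite $2$-complexes, the undecidability of asphericity
follows from the work of Collins and Miller \cite{col-mil}. The
difficulty with arrangements is that relations cannot be prescribed:
they are all commutators, and two lines meet only once. We therefore
let the braid monodromy carry out a computation, in which information is
handed on from one line to the next. As with the $S$-machines of
\cite{sbr}, a normal form theorem excludes unintended steps. What is
computed is membership in Mihailova's subgroup of a product of free
groups \cite{mih}.

In \S\ref{sec:queue} we introduce queue arrangements. Such an
arrangement has two distinguished lines, and a graph records how paths
between these lines can be transported across the triangle.

In \S\ref{sec:prog} we describe a small set of instructions, realize
every program by rational lines, and state the main result
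(Theorem \ref{thm:main}).

In \S\ref{sec:proof} we prove it. If the relevant component of the graph
is a tree, the complement is aspherical. A suitable cycle yields a
subgroup $\Z^3$, as in the simple triangle test and in an example of
Paris \cite[\S 3.4]{fr2}. The resulting sphere is detected by a twisted
Hurewicz map, as in \cite{yos-twi, yos-sph}.

In \S\ref{sec:cor} we draw consequences for the $K(\pi,1)$ problem.

\section{Queue arrangements}
\label{sec:queue}

\subsection{Arrangements in convex sets}
\label{sec:convex}

From now on all arrangements are finite. The space $M(\A,\Omega)$ is
homotopy equivalent to the subcomplex of the Salvetti complex given by
the faces of $\A$ that meet $\Omega$, compatibly with inclusions of
convex sets; see \cite{sal} and \cite[\S 3]{par}. In particular, if
$\Omega'\subset\Omega$ meet the same faces, then
$M(\A,\Omega')\subset M(\A,\Omega)$ is a homotopy equivalence. For
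$\ell=2$ the complex has dimension at most $2$.

We shall use the following theorem once, at the end of
\S\ref{sec:asph}. It is Whitehead's asphericity conjecture, which is
deduced in \cite{whi} from the solution of Howie's conjecture in
\cite{oai-howie}.

\begin{theorem}[\cite{whi}]
\label{thm:wh}
Every connected subcomplex of an aspherical $2$-dimensional CW complex,
finite or infinite, is aspherical.
\end{theorem}

\subsection{Paths in a punctured plane}
\label{sec:paths}

Let $\Pi_n$ be the set of homotopy classes of paths from $0$ to $n+1$ in
$\C\setminus\{1,\dots,n\}$. This space is homotopy equivalent to a chain
of $n$ bigons, one around each puncture, so $\Pi_n$ is the set of
reduced edge paths from one end of the chain to the other. Concatenation
gives an injection $\Pi_j\times\Pi_{n-j}\to\Pi_n$, and we say that the
elements of its image \emph{split at $j$}. A reduced path splits at $j$
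if and only if its edges in the first $j$ bigons precede all its other
edges. Hence a path that splits at several places has a unique
factorization at all of them simultaneously.

We identify $\Pi_1$ with the set of odd integers by counting clockwise
half-turns. Thus $1$ passes above the puncture and $-1$ below it, and
tuples of odd integers form a subset $\Pi_1^n\subset\Pi_n$. The braid
group on $n$ strands acts on $\Pi_n$. We write $\sigma_j$ for the
clockwise half twist of the punctures $j$ and $j+1$. An element of
$\Pi_n$ is \emph{simple} if it is represented by an embedded path with
interior in the strip $0<\re y<n+1$. Braids preserve simplicity.

\begin{lemma}
\label{lem:swap}
Let $p,q,k$ be odd integers. Then $\sigma_1^k(p,q)\in\Pi_2$ splits at
$1$ if and only if
\begin{equation}
\label{eq:S}
p=q=\pm1,\quad\text{or}\quad k=q=\pm1,\quad\text{or}\quad k=-p=\pm1.
\end{equation}
In this case $\sigma_1^k(p,q)=(q,p)$.
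\end{lemma}

\begin{proof}
Using the path $(1,1)$ as origin, identify $\Pi_2$ with the free group
on clockwise loops $u,v$ around the two punctures. Write $p=2m+1$,
$q=2n+1$ and $k=2r+1$. Then $(p,q)=u^mv^n$. We have $\sigma_1(u)=v$ and
$\sigma_1(v)=vuv^{-1}$, and $\sigma_1^2$ is conjugation by $vu$. Hence
\[
\sigma_1^k(u^mv^n)=cgc^{-1},\qquad\text{where }
g=u^nv^m,\quad c=(vu)^rv^{m+1}.
\]
By comparing exponent sums, we see that this splits if and only if it
equals $g=(q,p)$, that is, if and only if $c$ commutes with $g$.

This always holds if $m=n=0$. If $n=0\neq m$ it means $r=0$, and if
$m=0\neq n$ it means $r=-1$. Suppose $mn\neq0$. Then $g$ is not a proper
power, so the condition is that $c=g^j$ for some $j$. This gives $r=jn$
and $r+m+1=jm$. If $j=0$, then $r=0$ and $m=-1$. If $j\neq0$, then
$r\neq 0$, and $n=\pm1$ because all $u$-syllables of $c$ have length
one. For $n=1$ the reduced words $c$ and $g^j=g^r$ begin with different
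letters, which is impossible. For $n=-1$ we get $(r+1)(m+1)=0$, and then
indeed $c=g^{-r}$. The solutions found are those listed in \eqref{eq:S}.
\end{proof}

Let $F=\langle\sigma_1^2,\sigma_2^2\rangle$. It is the kernel of the map
forgetting the middle strand of a pure braid on three strands, so it is
free of rank two. Put $\rho=(1,-1,1)\in\Pi_3$.

\begin{lemma}
\label{lem:free}
If $f\in F$ and $f\rho\in\Pi_1^3$, then $f=1$.
\end{lemma}

\begin{proof}
Pure braids preserve winding numbers around the punctures, so
$f\rho=\rho$. Represent $\rho$ by an embedded arc across a disk
containing the punctures. Homotopic embedded arcs are isotopic, so $f$
has a representative fixing this arc. The arc separates the puncture $2$
from the punctures $1$ and $3$. Hence $f$ is a power of a half twist of
$1$ and $3$. These two strands have linking number zero in every element
of $F$, so $f=1$.
\end{proof}

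\subsection{Queue arrangements and their state graphs}
\label{sec:state}

Let $\Omega\subset\R^2$ be an open triangle. Given numbers
$\xi_0<\dots<\xi_N$, we call $W_i=\Omega\cap\{x=\xi_i\}$ a \emph{wall}
and $\Omega_i=\Omega\cap\{\xi_{i-1}\leq x\leq\xi_i\}$ a \emph{slab}.

\begin{definition}
\label{def:queue}
A \emph{queue arrangement} $\A$ in $\Omega$ consists of two lines $a$
and $b$, some vertical lines, and some further lines called
\emph{wires}, together with a choice of walls and a partition of the
wires into \emph{bundles}, subject to the following conditions
(Figure \ref{fig:queue}).
\begin{itemize}
\item[(Q1)] The lines $a,b$ meet at a point $P\in\Omega$ to the left of
$W_0$, and they cross all walls, with $a$ above $b$. No other line meets
$\Omega\cap\{x\leq\xi_0\}$. Every face meeting $\Omega\cap\{x>\xi_N\}$
meets $W_N$.
\item[(Q2)] No wall lies on a line of $\A$. The wires that meet $W_i$ do
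so strictly between $b$ and $a$. We denote their number by $n_i$.
\item[(Q3)] Apart from $P$, two non-vertical lines meet in $\Omega$ only
on a vertical line. Wires cross $a$ and $b$ downwards as $x$ increases.
\item[(Q4)] The vertical lines in $\Omega_i$ form the $i$-th
\emph{station}. Their abscissae lie in an open interval
$J_i\subset(\xi_{i-1},\xi_i)$ over which every wire meeting $\Omega_i$
stays in $\Omega$.
\item[(Q5)] A station has $d\in\{1,3\}$ lines. Either exactly one wire
crosses $a$ on each of them, and the station \emph{has entries}, or no
wire does. The same holds for $b$ and \emph{exits}. Every station has
entries or exits, and is \emph{full} if it has both. On a full station
with $d=1$, one pair of wires may cross between $b$ and $a$. Wires have
no other intersections with each other in $\Omega$.
\item[(Q6)] At each station the entering wires lie in one bundle. So do
the exiting wires, and so does the crossing pair. At a station that is
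not full, the entering or exiting wires form a whole bundle.
\end{itemize}
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.25, yscale=1.3]
\draw[dotted] (0,1.65)--(7.5,1.65) (0,-0.15)--(7.5,-0.15);
\draw[very thick] (0,1.5)--(7.5,1.5) node[right]{$a$};
\draw[very thick] (0,0)--(7.5,0) node[right]{$b$};
\begin{scope}
\clip (0,-0.15) rectangle (7.5,1.65);
\foreach \t in {1,...,7} \draw (\t,-0.2)--(\t,1.7);
\draw (0.7,1.65)--(4.3,-0.15);
\draw (1.6,1.65)--(6.4,-0.15);
\draw (2.8,1.65)--(5.2,-0.15);
\draw (3.7,1.65)--(7.3,-0.15);
\draw (4.7,1.65)--(8.3,-0.15);
\draw (5.7,1.65)--(9.3,-0.15);
\draw (6.7,1.65)--(10.3,-0.15);
\end{scope}
\end{tikzpicture}
\caption{A queue arrangement, drawn with $P$ sent to infinity on the
left. The boundary of $\Omega$ is dotted. Two wires cross on the fourth
station.}
\label{fig:queue}
\end{figure}

A queue arrangement has only double and triple points in $\Omega$.
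A \emph{state} on the wall $W_i$ is an element of $\Pi_{n_i}$. We regard
it as a path from $b$ to $a$ in the complex line $x=\xi_i$ avoiding the
$n_i$ wires, which are numbered from bottom to top.

\begin{definition}
\label{def:graph}
The \emph{state graph} $\Sigma$ has the states on all walls as vertices.
Let the $i$-th station have $d$ lines. There is an edge with
\emph{label} $\gamma\in\Pi_d$ from the state $\alpha$ on $W_{i-1}$ to
the state $\alpha'$ on $W_i$ if
\begin{equation}
\label{eq:edge}
\sigma^{\gamma}(\alpha)\cdot\gamma=\gamma\cdot\alpha'.
\end{equation}
Here $\sigma$ is the half twist of the crossing pair, and
$\sigma^\gamma$ is omitted if there is none. The factor $\gamma$ on the
left is omitted if there are no entries, and the one on the right if
there are no exits. The unique state on $W_0$ is the \emph{root}, and
$\Sigma_0$ denotes its connected component.
\end{definition}

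So a full station removes a word from the front of the state and appends
it at the back. At a full station, either of $\alpha,\alpha'$ determines
the label and the other state. (If there is a crossing, first read off
$\gamma$ as a winding number.)

\begin{example}
Suppose there is a single wire, which enters at the first station and
exits at the second. Then $\Sigma$ consists of two vertices joined by
infinitely many paths of length two, one for each odd integer.
\end{example}

We call a state \emph{regular} if it splits between any two adjacent
wires that belong to different bundles.

\begin{lemma}
\label{lem:regular}
If one end of an edge of $\Sigma$ is regular, so is the other. In
particular, all vertices of $\Sigma_0$ are regular.
\end{lemma}

\begin{proof}
By (Q6), $\alpha$ is regular if and only if the left side of
\eqref{eq:edge} splits between all adjacent wires of different bundles.
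The same holds for $\alpha'$ and the right side.
\end{proof}

\section{Programs}
\label{sec:prog}

\subsection{Instructions}
\label{sec:instr}

A \emph{program} is a finite sequence of instructions acting on an
ordered list of variables, which is empty at the start. A variable is
either a \emph{digit}, with values in $\Pi_1$, or a \emph{register},
with values in $\Pi_3$. The instructions are as follows.
\begin{itemize}
\item $\new(\vx)$ inserts a variable $\vx$ at a specified place in the
list. Its value is arbitrary.
\item $\del(\vx)$ deletes the digit $\vx$.
\item $\test(\vR)$ fails unless the value of the register $\vR$ lies in
$\Pi_1^3$.
\item $\twist(\vR,j;\vz)$ applies $\sigma_j^k$ to the value of $\vR$,
where $j\in\{1,2\}$ and $k$ is the value of the digit $\vz$.
\item $\swap(\vx,\vy;\vz)$ exchanges the places of a digit $\vx$ and the
digit $\vy$ immediately after it. It fails unless the values $p,q,k$ of
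$\vx,\vy,\vz$ satisfy \eqref{eq:S}. Here $\vz$ is a third digit, or a
coordinate $\vR[j]$ of a register. In the latter case the instruction
includes $\test(\vR)$.
\end{itemize}
We call $\vz$ the \emph{controller}. Each of the last three instructions
defines a partial injection on the set of assignments of values to the
variables.

\subsection{Realization by rational lines}
\label{sec:real}

\begin{proposition}
\label{prop:real}
From a program one can compute a queue arrangement, with lines and
triangle defined over $\Q$, and a wall before and after each
instruction, with the following properties. The regular states on these
walls are the assignments. Between two consecutive such walls, the
regular states span the following subgraph of $\Sigma$.
\begin{itemize}
\item[(1)] For $\new$, a disjoint union of trees, each joining one
assignment on the left to all its extensions on the right. For $\del$,
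the same with left and right exchanged.
\item[(2)] For any other instruction, a disjoint union of paths. Two
assignments are joined if and only if the instruction takes the left one
to the right one.
\end{itemize}
The labels along the path from an assignment on the left to one on the
right are values, or coordinates of values, of these two assignments.
\end{proposition}

\begin{proof}
We work in the strip $-\delta<y<1+\delta$, with $a=\{y=1\}$ and
$b=\{y=0\}$, where $\delta>0$ is a small rational number chosen later.

\emph{Rounds.} A \emph{round} consists of one abscissa for each
variable, in the order of the list. We place rounds one after another
from left to right in $x>0$. An instruction $\new$, $\del$ or $\test$
receives one round, and $\twist$ or $\swap$ receives two. The first
round containing $\vx$ is that of $\new(\vx)$, and the last is that of
$\del(\vx)$. In a swap the order changes between the two rounds. We add
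one auxiliary round at the end.

For each variable occurring in two consecutive rounds, draw the line
from its point on $a$ in the first to its point on $b$ in the second.
Within $0\leq y\leq1$ these lines are disjoint, except that the lines of
$\vx$ and $\vy$ cross between the two rounds of $\swap(\vx,\vy;\vz)$.
Exactly one of the two abscissae of the controller lies between the
entries and the exits of these two lines, and we want the crossing to
occur there. So choose rational abscissae from left to right. When we
reach the exit of $\vx$, the line of $\vy$ and the abscissa of the
controller are already fixed. Their intersection determines the line of
$\vx$, and this line meets $b$ to the right of the exit of $\vy$, as
required. All other choices are free. After rescaling, the abscissae are
at least $2$ apart. Let $D-1$ be an upper bound for them.

\emph{Stations.} For a digit with abscissa $t$, the line $x=t$ is a
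station. For a register we take three vertical lines $x=t+\delta u_j$,
with rational offsets $u_1<u_2<u_3$ independent of $\delta$. In an
instruction that tests the register, including a swap that it controls,
we take $u_{j+1}-u_j=3D$ and regard these lines as three stations. A
controlling line is given offset $0$. In all other rounds we take
$u_3-u_1<1$ and regard them as one station.

Replace each line drawn for a register by three wires joining the
corresponding points of $a$ and $b$ in order. The only exception is
between the two rounds of $\twist(\vR,j;\vz)$, where the wires $j$ and
$j+1$ of $\vR$ must cross on the station of $\vz$. Let $t<t'$ be the
abscissae of $\vR$, and let $(1-\lambda)t+\lambda t'$ be the abscissa of
$\vz$ between them. We let the two wires start at offsets
$\mp\varepsilon$ and end at offsets $\pm\varepsilon(1-\lambda)/\lambda$.
Then they cross on that station for every $\delta$. For small
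$\varepsilon$ we can place the third wire on the proper side with
$u_3-u_1<1$ in both rounds. The bundles are the triples of wires of a
register, the crossing pairs of the swaps, and the remaining single
wires.

\emph{The triangle.} Two wires of one register that are not meant to
cross are parallel, or meet at a height outside $[0,1]$ that does not
depend on $\delta$. Hence, for small $\delta$, the closed strip contains
only the intended crossings of wires. A wire whose entry and exit are at
horizontal distance $L$ stays in the strip for a further distance
$L\delta$ at each end, and $1<L<D$. The lower bound gives (Q4) at the
stations with three lines. The upper bound gives (Q2) for walls placed
midway between consecutive stations. Put $W_0$ at $x=0$. Discard the
vertical lines of the auxiliary round, and cut the strip off just after
the wall preceding that round.

The projective map $(x,y)\mapsto(x,y)/(1-x/(2D))$ preserves vertical
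lines. It takes the half-strip so obtained to an open triangle with
vertex $P=a\cap b$. Move this vertex slightly to the left along $b$.
Since all the inequalities above are strict, we get a queue arrangement.
Suitable values of the small parameters can be found by a search.

\emph{The graph.} On a wall between two instructions there is one bundle
for each variable, so a regular state is an assignment. By
\eqref{eq:edge}, a round moves the values of the variables one at a time
from the front of the state to the back. A station with only entries
appends an arbitrary value, and one with only exits drops a value. This
gives (1). In the other instructions all stations are full, so the graph
is a disjoint union of paths. A register spread over three stations
passes them if and only if its value lies in $\Pi_1^3$. The label at the
controlling station is the value $k$ of the controller, so the crossing
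applies $\sigma^k$ to its bundle. In a swap the two wires then exit at
separate stations, and Lemma \ref{lem:swap} applies. This gives (2) and
the assertion on labels.
\end{proof}

\subsection{Main result}
\label{sec:main}

Fix a finitely presented group
$G=\langle x_1,\dots,x_n\mid r_1,\dots,r_e\rangle$. After adjoining a
generator for the inverse of each given one, we may assume that the
relators, and all other words considered, are positive.

The elements $h_i=\sigma_2^{2i}\sigma_1^2\sigma_2^{2i}$ $(i\geq1)$ freely
generate a subgroup of $F$, because their middle letters never cancel in
a reduced product. Substituting $h_i$ for $x_i$, we regard the free
group on $x_1,\dots,x_n$ as a subgroup of $F$. Put $m=n+e$, and define
$g_1,\dots,g_m\in F^3$ by
\[
g_i=(h_i,x_i,x_i)\quad(1\leq i\leq n),\qquad
g_{n+j}=(h_{n+j},r_j,1)\quad(1\leq j\leq e).
\]
Let $H$ be the subgroup they generate. Its image in the last two factors
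is Mihailova's subgroup \cite{mih}, \cite[Ch.~IV, \S 4]{ls}, namely
\begin{equation}
\label{eq:mih}
\{(f,f')\in\langle x_1,\dots,x_n\rangle^2\mid f=f'\text{ in }G\}.
\end{equation}

We use six digits and three registers. Except in the middle of a pair of
swaps, those present stand in the order
$\vt,\vt',\vz,\vz',\vs,\vs',\vR_1,\vR_2,\vR_3$. Let $g\in F^3$ be a
triple of positive words in $\sigma_1^2,\sigma_2^2$, and let $\vx$ be a
digit. To \emph{apply $g$ with $\vx$} means to execute
\[
\twist(\vR_\nu,j;\vx),\quad\twist(\vR_\nu,j;\vt)
\]
for each letter $\sigma_j^2$ of the $\nu$-th word, reading from right to
left, for $\nu=1,2,3$. Let $\choice(g)$ denote the sequence
\begin{gather*}
\new(\vz),\ \new(\vz'),\quad
\swap(\vz,\vz';\vt),\ \swap(\vz',\vz;\vt),\\
\swap(\vt',\vz;\vs),\ \swap(\vz,\vt';\vt),\quad
\text{apply $g$ with $\vz$},\quad\del(\vz'),\ \del(\vz).
\end{gather*}
To a word $w$ in $x_1,\dots,x_n$ we attach the following program.
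\begin{itemize}
\item[(P1)] Create $\vt,\vt',\vs,\vs',\vR_1,\vR_2,\vR_3$.
\item[(P2)] $\swap(\vt,\vt';\vs)$, $\swap(\vt',\vt;\vs)$,
$\swap(\vs,\vs';\vt)$, $\swap(\vs',\vs;\vt)$.
\item[(P3)] For each register $\vR$, execute
$\swap(\vt',\vs;\vR[2])$, $\swap(\vs,\vt';\vt)$, and then
$\swap(\vt',\vs;\vs')$, $\swap(\vs,\vt';\vR[j])$ for $j=1$ and $j=3$.
\item[(P4)] $\choice(g_1),\dots,\choice(g_m)$.
\item[(P5)] Apply $(1,w,1)$ with $\vt$. Then $\test(\vR_2)$,
$\test(\vR_3)$.
\item[(P6)] $\choice((1,1,1))$.
\end{itemize}
Let $(\A_w,\Omega_w)$ be its realization by Proposition \ref{prop:real},
and put $M_w=M(\A_w,\Omega_w)$. The number of lines grows linearly with
the length of $w$. Let $\scL$ be the rank one complex local system with
monodromy $2$ around each vertical line and $1$ around the other lines.
Recall from \cite{yos-twi} the twisted Hurewicz map
\[
\eta_{\scL}:\pi_2(M_w,*)\otimes_\Z\scL_*\longrightarrow H_2(M_w,\scL).
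\]

\begin{theorem}
\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $w\neq1$ in $G$.
\item[(b)] $\A_w$ is $K(\pi,1)$ in $\Omega_w$.
\item[(c)] $\pi_1(M_w)$ has no subgroup isomorphic to $\Z^3$.
\item[(d)] $\eta_{\scL}=0$.
\end{itemize}
Consequently, no algorithm decides whether a finite arrangement of
rational lines is $K(\pi,1)$ in a given open triangle with rational
vertices, even if it has only double and triple points in the triangle.
\end{theorem}

The last assertion follows by taking a group $G$ with unsolvable word
problem, which exists by the Novikov--Boone theorem
\cite[Ch.~IV, \S 7]{ls}. Clearly (b) implies (d). It also implies (c),
since $M_w$ has the homotopy type of a $2$-complex. It remains to show
that (a) implies (b), and that both (c) and (d) fail if $w=1$.

\section{Proofs}
\label{sec:proof}

\subsection{The state graph of the program}
\label{sec:run}

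For a queue arrangement, let $B$ be the set of $x\in\C$ whose real part
is the abscissa of a point of $\Omega$, with the abscissae of the
vertical lines removed. Put $\Phi=\pi_1(B,\xi_0)$ and
$B_i=B\cap\{\xi_{i-1}\leq\re x\leq\xi_i\}$. We read a label at the
$i$-th station as a path in $B_i$ from $\xi_{i-1}$ to $\xi_i$. Then
every walk in $\Sigma$ determines a path in $B$.

\begin{proposition}
\label{prop:run}
Consider the state graph of $(\A_w,\Omega_w)$.
\begin{itemize}
\item[(1)] If $w\neq1$ in $G$, then $\Sigma_0$ is a tree.
\item[(2)] If $w=1$ in $G$, there is a closed walk at the root with only
simple labels, such that the winding numbers of its loop around the
punctures of $B$ have non-zero sum.
\end{itemize}
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:real}, and we denote the value of a
variable by its name. Two consequences of \eqref{eq:S} are needed.
First, $(p,q,k)$ and $(q,p,k)$ both satisfy \eqref{eq:S} if and only if
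$p=q=\pm1$. Second, for $p,q\in\{\pm1\}$, condition \eqref{eq:S} says
that $p=q$ or $k=q$.

Step (P1) gives a tree, and (P2), (P3) give disjoint paths. An
assignment passes (P2) if and only if $\vt=\vt'=\pm1$ and
$\vs=\vs'=\pm1$. These four values never change afterwards. If
$\vs\neq\vt$, the assignment then passes (P3) if and only if each
register has the value $(\vt,\vs,\vt)$.

The graph of $\choice(g)$ consists of trees on the left, disjoint paths
in the middle, and trees on the right. A path crosses the middle if and
only if $\vz=\vz'\in\{\vt,\vs\}$. So, up to subdividing edges and
attaching trees, each assignment on either side lies on exactly one edge
for each element of $\{\vt,\vs\}$. If $\vs=\vt$, steps (P4)--(P6)
therefore act as a partial injection, and they create no cycle.

Complex conjugation is an automorphism of $\Sigma$ that changes the
signs of all digits. So it remains to treat $\vt=1$, $\vs=-1$. In
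$\choice(g)$ the edge $\vz=1$ applies $g$ to the registers, and the edge
$\vz=-1$ leaves them unchanged. Hence, up to subdividing and attaching
trees, (P4) gives a covering of a chain of $m$ bigons, with fiber
$\Pi_3^3$ and monodromies $g_1,\dots,g_m$. The first coordinates $h_i$
of the $g_i$ are free generators, and $\rho$ has trivial stabilizer in
$F$ by Lemma \ref{lem:free}. So the component of $(\rho,\rho,\rho)$ is a
tree. It meets each end of (P4) in the orbit $H\cdot(\rho,\rho,\rho)$.
At the left end, only $(\rho,\rho,\rho)$ is joined to the tree of (P1).
From the other points of the orbit, the paths leading to the left
terminate within (P3).

Let $(f_1,f_2,f_3)\in H$. By Lemma \ref{lem:free}, the point
$(f_1\rho,f_2\rho,f_3\rho)$ at the right end passes (P5) if and only if
$wf_2=f_3=1$. By \eqref{eq:mih}, such an element of $H$ exists if and
only if $w=1$ in $G$. This proves (1).

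If $w=1$, take the direct path from the root to an assignment with
$\vt=1$, $\vs=-1$ that has passed (P5). Cross (P6) with $\vz=1$, come
back with $\vz=-1$, and return to the root along the same path. On this
walk all digits are $\pm1$, and all registers are images of $\rho$ under
braids. So all labels are simple. The loop winds once clockwise around
each station of $\vz$ and $\vz'$ in (P6), and has winding number zero
around every other puncture. This proves (2).
\end{proof}

\subsection{Cutting the complement along the walls}
\label{sec:cut}

In the rest of this section $(\A,\Omega)$ is any queue arrangement. Put
\[
M=M(\A,\Omega),\quad M'=M(\A\setminus\{a\},\Omega),\quad
M''=M(\A\setminus\{a,b\},\Omega).
\]
The first coordinate maps each of these spaces to $B$. We call the
preimages of the $B_i$ \emph{pieces}, and we also use the word wall for
the preimage of a line $\re x=\xi_i$.

Outside the interval $J_i$, the lines meeting the slab $\Omega_i$ are
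disjoint in $\Omega_i$, and by (Q4) all of them reach $J_i$. Hence every
face meeting $\Omega_i$ meets it over $J_i$. By \S\ref{sec:convex}, the
$i$-th piece is homotopy equivalent to its part over $\re x\in J_i$. By
(Q3) and (Q4) this part is a fiber bundle. Its fiber is a strip with one
puncture for each non-vertical line meeting $\Omega_i$. The left wall
corresponds to the substrip that omits the entering wires, and the right
wall to the substrip that omits the exiting wires.

\begin{lemma}
\label{lem:cut}
The spaces $M'$ and $M''$ are aspherical, and their pieces and walls are
$\pi_1$-injective. The kernel of $\pi_1(M')\to\Phi$ is locally free.
\end{lemma}

\begin{proof}
For $M'$ and $M''$, the parts to the left of $W_0$ and to the right of
$W_N$ are homotopy equivalent to these walls. The pieces and walls are
aspherical, and the group of a wall is a free factor of the fiber group
of each adjacent piece. The first assertion follows from the theory of
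graphs of spaces \cite{sco-wal}.

The kernel is the fundamental group of the pull-back of $M'$ to the
universal cover of $B$. This is a tree of free groups in which each edge
group is a free factor of both its vertex groups. By induction, the
group of every finite subtree is free.
\end{proof}

The lines $a$ and $b$ define sections $a,b:B\to M''$. Let $\gamma$ be a
path in $B_i$ with ends in $\{\xi_{i-1},\xi_i\}$, and let
$\alpha,\alpha'$ be states over its initial and final points. Represent
$\gamma$ by segments of the real axis and small half-circles around the
punctures. Along the segments, all punctures of the fiber are real and
keep their order. Along a half-circle around $t$, the difference of two
lines that meet over $t$ is a real multiple of $x-t$, so it turns
through the same angle as $x-t$.

Since wires cross $a$ and $b$ downwards, it follows that $a$ traces a
copy $\gamma^{\mathrm{en}}$ of $\gamma$ among the entering wires, and
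that $b$ traces a copy $\gamma^{\mathrm{ex}}$ of $\gamma$ among the
exiting wires. A crossing pair undergoes $\sigma^k$, where $k$ is the
number of clockwise half-turns of $\gamma$. As the fiber is
$\pi_1$-injective, the paths $\alpha\cdot a(\gamma)$ and
$b(\gamma)\cdot\alpha'$ are homotopic in the piece of $M''$ if and only
if
\begin{equation}
\label{eq:transport}
\sigma^k(\alpha)\cdot\gamma^{\mathrm{en}}=\gamma^{\mathrm{ex}}\cdot\alpha'
\end{equation}
in the fundamental groupoid of the fiber. For a path from $\xi_{i-1}$ to
$\xi_i$ this is \eqref{eq:edge}.

\subsection{Asphericity}
\label{sec:asph}

The fiber of $M''$ over $\xi_0$ is contractible, so the two sections
give homomorphisms $a_*,b_*:\Phi\to\pi_1(M'')$.

\begin{lemma}
\label{lem:equal}
If $\Sigma_0$ is a tree, then $a_*(\gamma)\neq b_*(\gamma)$ for all
$\gamma\in\Phi\setminus\{1\}$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\neq1$ and $a_*(\gamma)=b_*(\gamma)$. Write
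$\gamma=\gamma_1\cdots\gamma_r$, where each $\gamma_j$ is a path in one
of the $B_i$ with ends in $\{\xi_{i-1},\xi_i\}$, no $\gamma_j$ is a
trivial loop, and consecutive factors lie in different $B_i$.

The universal cover of $M''$ is a tree of simply connected pieces joined
along walls. Lift $a(\gamma)$ and $b(\gamma)$ so that they start in the
same wall. Then they also end in the same wall. Neither lift backtracks
in the tree, because its image in the universal cover of $B$ does not.
So the two lifts pass through the same sequence of walls. Joining them
inside each wall gives states $\alpha_0,\dots,\alpha_r$, with $\alpha_0$
and $\alpha_r$ equal to the root, such that
$(\alpha_{j-1},\gamma_j,\alpha_j)$ satisfies \eqref{eq:transport}.

We show by induction that $\alpha_{j-1}$ is joined to $\alpha_j$ by a
walk in $\Sigma_0$ whose path in $B$ is $\gamma_j$. If $\gamma_j$ has
distinct ends, \eqref{eq:transport} gives an edge. Suppose that
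$\gamma_j$ is a loop at the left wall of its station. The station cannot
have entries. Otherwise $\gamma_j^{\mathrm{en}}$ would be the only
factor of \eqref{eq:transport} that uses the bigons of the entering
wires, and it is not trivial. So the station has only exits, and
$\alpha_{j-1}=\gamma_j^{\mathrm{ex}}\cdot\alpha_j$. By Lemma
\ref{lem:regular} and (Q6), $\alpha_{j-1}=\theta\cdot\beta$, where
$\theta\in\Pi_d$ and $\beta$ is a state on the right wall. Then
$\alpha_j=\theta'\cdot\beta$ with $\theta'=\gamma_j^{-1}\theta\in\Pi_d$.
Thus $\alpha_{j-1},\beta,\alpha_j$ is a walk with path
$\theta\theta'^{-1}=\gamma_j$. A loop at a right wall is treated in the
same way, with entries and exits exchanged.

Hence $\gamma$ is the loop of a closed walk in the tree $\Sigma_0$. So
$\gamma=1$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:asph}
If $\Sigma_0$ is a tree, then $M$ is aspherical.
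\end{proposition}

\begin{proof}
Put $a^\circ=a_\C\cap M'$ and $b^\circ=b_\C\cap M''$. We first show that
$\pi_1(a^\circ)\to\pi_1(M')$ is injective. The surface $a^\circ$ is a
copy of $B$ with the additional puncture $P$. So
$\pi_1(a^\circ)=\Phi*\langle\mu\rangle$, where $\mu$ is a loop around
$P$ to the left of $W_0$. By projecting to $B$, we see that it suffices
to prove that the elements
\[
\mu_\gamma=a(\gamma)\,\mu\,a(\gamma)^{-1}\qquad(\gamma\in\Phi)
\]
freely generate a subgroup of $\pi_1(M')$.

These elements lie in $K=\ker(\pi_1(M')\to\pi_1(M''))$, which is the
fundamental group of the complement of the preimage of $b^\circ$ in the
contractible manifold $\widetilde{M''}$. The components of this preimage
correspond to the cosets of $b_*(\Phi)$, and their meridians form a
basis of $H_1(K,\Z)$. The element $\mu_\gamma$ is a meridian of the
component $a_*(\gamma)b_*(\Phi)$. These cosets are distinct. Indeed, if
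$a_*(\gamma)\in b_*(\Phi)$, then projection to $B$ gives
$a_*(\gamma)=b_*(\gamma)$, and $\gamma=1$ by Lemma \ref{lem:equal}. Hence
the $\mu_\gamma$ are linearly independent in $H_1(K,\Z)$. By Lemma
\ref{lem:cut}, any $r$ of them generate a free group, and its rank must
be $r$. Since free groups of finite rank are Hopfian, they generate it
freely. This proves the injectivity.

It follows that every component of the preimage of $a^\circ$ in the
contractible manifold $\widetilde{M'}$ is contractible. The complement
$X$ of this preimage is a connected covering space of $M$. Each
component has a tubular neighborhood which is its product with a disk.
So $\widetilde{M'}$ is obtained from $X$, up to homotopy, by attaching
one $2$-cell for each component. Since $X$ is homotopy equivalent to a
$2$-complex, it is homotopy equivalent to a subcomplex of a contractible
$2$-complex. By Theorem \ref{thm:wh}, $X$ is aspherical, and so is $M$.
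\end{proof}

\subsection{Non-triviality of the sphere}
\label{sec:sphere}

\begin{proposition}
\label{prop:sphere}
Suppose that a closed walk at the root has only simple labels, and that
its loop $\gamma\in\Phi$ is non-trivial. Then $\pi_1(M)$ contains
$\Z^3$. Moreover, $\eta_{\scL}\neq0$ for every rank one local system
$\scL$ pulled back from $B$ with non-trivial monodromy along $\gamma$.
\end{proposition}

\begin{proof}
Let $M_+=M\cap\{\re x\geq\xi_0\}$. Represent a state $\alpha$ by a path
whose interior has real part strictly between $b$ and $a$. Replace its
two ends by small circles around $b$ and $a$. This gives a map
$\iota(\alpha)$ to the fiber of $M_+$ from the graph consisting of two
circles joined by an edge. It is well defined up to homotopy.

Consider an edge from $\alpha$ to $\alpha'$ with simple label $\theta$.
We claim that $\iota(\alpha)$ and $\iota(\alpha')$ are joined by a
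homotopy in $M_+$ lying over $\theta$. Suppose that the station is full;
otherwise omit one of the two ends in what follows. By \eqref{eq:edge},
\[
\sigma^\theta(\alpha)=\theta^{\mathrm{ex}}\cdot\beta,\qquad
\alpha'=\beta\cdot\theta^{\mathrm{en}}
\]
for some $\beta$. Divide the fiber into three strips, containing the
exiting wires, the wires of $\beta$, and the entering wires. As described
in \S\ref{sec:cut}, the motion of $b$, the half twists, and the motion
of $a$ take place in these three strips respectively. After isotopies
supported in the outer strips, $b$ and $a$ move along embedded
representatives of $\theta^{\mathrm{ex}}$ and $\theta^{\mathrm{en}}$. At
each time, take the part of $\theta^{\mathrm{ex}}$ that $b$ has not yet
traversed, then $\beta$, then the part of $\theta^{\mathrm{en}}$ that
$a$ has traversed. The interior of this path avoids the current
positions of $a$ and $b$. This proves the claim.

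Going around the closed walk, we obtain a homotopy over $\gamma$ from
$\iota(\mathrm{root})$ to itself. Hence there is an element
$g\in\pi_1(M_+)$ over $\gamma$ which commutes in $\pi_1(M_+)$ with the
standard meridians $\mu_a,\mu_b$ of the fiber over $\xi_0$. The part of
$M$ to the left of $W_0$ is homotopy equivalent to the torus of the
double point $P$. So $M$ is obtained from $M_+$, up to homotopy, by
attaching one $2$-cell along $[\mu_a,\mu_b]$. Therefore $g,\mu_a,\mu_b$
commute in $\pi_1(M)$. They generate $\Z^3$, because $g$ has infinite
order in $\Phi$, while $\mu_a,\mu_b$ are trivial in $\Phi$ and
independent in $H_1(M,\Z)$.

These three elements define a map to $M$ from the $2$-skeleton of the
$3$-torus. It sends the two $2$-cells involving $g$ into $M_+$, and the
third onto the attached cell. The attaching map of the $3$-cell gives a
sphere in $M$. Its twisted class in $H_2(M,M_+,\scL)\simeq\C$ is
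$1-\lambda$ up to a non-zero factor, where $\lambda$ is the monodromy of
$\scL$ along $\gamma$. So $\eta_{\scL}\neq0$ if $\lambda\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $w\neq1$, then (b) holds by Propositions \ref{prop:run}(1) and
\ref{prop:asph}. If $w=1$, take the closed walk of Proposition
\ref{prop:run}(2). The monodromy of $\scL$ along its loop is $2^c$ with
$c\neq0$. By Proposition \ref{prop:sphere}, both (c) and (d) fail.
\end{proof}

\begin{remark}
\label{rem:nowh}
The equivalence of (a) and (d) does not depend on Theorem \ref{thm:wh}.
The covering space $X$ in the proof of Proposition \ref{prop:asph} has
$H_2(X,\C)=0$, being equivalent to a subcomplex of a contractible
$2$-complex. The local system $\scL$ is trivial on $X$, and every sphere
lifts to $X$. Hence $\eta_{\scL}=0$ if $w\neq1$.
\end{remark}

\section{Limits of $K(\pi,1)$ tests}
\label{sec:cor}

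\subsection{Convex cones and certificates}

\begin{corollary}
\label{cor:cone}
Let $\ell\geq3$. No algorithm decides whether a finite arrangement of
rational linear hyperplanes is $K(\pi,1)$ in the cone $\R_{>0}^\ell$.
\end{corollary}

\begin{proof}
Coning $(\A_w,\Omega_w)$ gives an arrangement of linear planes in an
open simplicial cone of $\R^3$, with the same Salvetti complex. A
rational linear map takes this cone to $\R_{>0}^3$. For $\ell>3$, take
the product with $\R_{>0}^{\ell-3}$.
\end{proof}

The bound on $\ell$ is sharp. In a cone of dimension at most two, the
Salvetti complex is a graph or that of a central line arrangement, and
both are aspherical.

A sufficient condition such as the weight test proves the $K(\pi,1)$
property by exhibiting finite data that can be checked mechanically. The
cases covered by a condition of this kind form a recursively enumerable
set.

\begin{corollary}
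\label{cor:cert}
The set of rational pairs $(\A,\Omega)$ such that the line arrangement
$\A$ is $K(\pi,1)$ in the triangle $\Omega$ is not recursively
enumerable. Hence every sufficient condition of the above kind misses
infinitely many of them.
\end{corollary}

\begin{proof}
Otherwise the words that are non-trivial in $G$ would be recursively
enumerable, by Theorem \ref{thm:main}. So are the trivial words, and the
word problem of $G$ would be solvable.
\end{proof}

The obstruction of \cite{yos-sph} is decided by inspecting finitely many
sign vectors, and its spheres are detected by rank one local systems.
In contrast, Theorem \ref{thm:main} and Remark \ref{rem:nowh} give the
following, independently of Theorem \ref{thm:wh}.

\begin{corollary}
\label{cor:hur}
For rational line arrangements in a triangle, no algorithm decides
whether the twisted Hurewicz map in degree two vanishes for a given rank
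one local system with monodromies in $\{1,2\}$.
\end{corollary}

\subsection{Arrangements in the whole plane}

Let $\A$ be a line arrangement in $\R^2$. By \S\ref{sec:convex} and
Theorem \ref{thm:wh}, if $\A$ is $K(\pi,1)$ in $\R^2$, then it is
$K(\pi,1)$ in every open triangle. This necessary condition extends the
simple triangle test of \cite{fr1}, which is the case of a small
neighborhood of a triangular chamber with three double points as
vertices. Theorem \ref{thm:main} shows that the extended test cannot be
carried out algorithmically for a given triangle.

This does not make the problem undecidable for $\Omega=\R^2$. The wires
of $\A_w$ meet again outside $\Omega_w$, and we have no control over the
spheres that these intersections may create.

\begin{question}
Is the $K(\pi,1)$ property decidable for finite rational arrangements in
the whole space $\R^\ell$?
\end{question}

\begin{thebibliography}{99}

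\bibitem{col-mil}
D. J. Collins, C. F. Miller III,
The word problem in groups of cohomological dimension 2.
\emph{Groups St. Andrews 1997 in Bath, I}, 211--218,
London Math. Soc. Lecture Note Ser. 260, 1999.

\bibitem{del}
P. Deligne,
Les immeubles des groupes de tresses g\'en\'eralis\'es.
\emph{Invent. Math.} \textbf{17} (1972), 273--302.

\bibitem{fal}
M. Falk,
$K(\pi,1)$ arrangements.
\emph{Topology} \textbf{34} (1995), 141--154.

\bibitem{fr1}
M. Falk, R. Randell,
On the homotopy theory of arrangements.
\emph{Complex analytic singularities}, 101--124,
Adv. Stud. Pure Math. 8, 1987.

\bibitem{fr2}
M. Falk, R. Randell,
On the homotopy theory of arrangements, II.
\emph{Arrangements---Tokyo 1998}, 93--125,
Adv. Stud. Pure Math. 27, 2000.

\bibitem{ls}
R. C. Lyndon, P. E. Schupp,
\emph{Combinatorial group theory}. Springer, 1977.

\bibitem{mih}
K. A. Mihailova,
The occurrence problem for direct products of groups.
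\emph{Dokl. Akad. Nauk SSSR} \textbf{119} (1958), 1103--1105.

\bibitem{muc}
P. M\"ucksch,
On restrictions of $K(\pi,1)$-arrangements.
arXiv:2612.15027.

\bibitem{whi}
\emph{On the Whitehead asphericity conjecture}.
Preprint, 2026, arXiv:2612.22493.

\bibitem{oai-artin}
OpenAI,
Harmonic heights and the Artin $K(\pi,1)$ conjecture.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{oai-howie}
OpenAI,
Nonsingular systems of equations over arbitrary groups.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{par}
L. Paris,
$K(\pi,1)$ conjecture for Artin groups.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{23} (2014), 361--415.

\bibitem{sal}
M. Salvetti,
Topology of the complement of real hyperplanes in $\C^N$.
\emph{Invent. Math.} \textbf{88} (1987), 603--618.

\bibitem{sbr}
M. V. Sapir, J.-C. Birget, E. Rips,
Isoperimetric and isodiametric functions of groups.
\emph{Ann. of Math.} (2) \textbf{156} (2002), 345--466.

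\bibitem{sco-wal}
P. Scott, T. Wall,
Topological methods in group theory.
\emph{Homological group theory}, 137--203,
London Math. Soc. Lecture Note Ser. 36, 1979.

\bibitem{ter}
H. Terao,
Modular elements of lattices and topological fibration.
\emph{Adv. Math.} \textbf{62} (1986), 135--154.

\bibitem{yos-twi}
M. Yoshinaga,
Generic section of a hyperplane arrangement and twisted Hurewicz maps.
\emph{Topology Appl.} \textbf{155} (2008), 1022--1026.

\bibitem{yos-sph}
M. Yoshinaga,
A construction of homotopically non-trivial embedded spheres for
hyperplane arrangements.
arXiv:2405.20010.

\end{thebibliography}

\end{document}
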